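\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\def\H{{\mathcal H}}
\def\R{{\mathbb R}}
\def\e{\varepsilon}
\def\f{\varphi}
\def\w{\omega}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[A maximum principle in higher codimension]{A maximum principle for the Riesz transform in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U^s_\mu$ be the Riesz potential of a non-negative, compactly supported measure $\mu$ in $\R^d$ with continuous density, and let $R^s\mu=\nabla U^s_\mu$ be its $s$-Riesz transform. It is conjectured that $|R^s\mu|$ is bounded in $\R^d$ by a constant times its maximum on $\supp\mu$. For non-integer $s\in(1,d-1)$ we prove that
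$$
\sup_{\R^d}|R^s\mu|\le C(d,s)\sup_{x,y\in\supp\mu}\frac{|U^s_\mu(x)-U^s_\mu(y)|}{|x-y|},
$$
provided that $d\le10$, or $s<3$, or $s>d-3$. In this range we obtain the conjecture for supports made of a bounded number of quasiconvex pieces, however thin. The main step is a rigidity theorem: a reflectionless measure is flat if the restriction of its potential to the support attains a maximum. For convex supports we prove the conjecture for all $d$ and all $s\in(1,d-1)$. For signed measures we disprove it for every $s\in(0,d-1)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $0<s<d$, and let $\mu$ be a compactly supported measure in $\R^d$ with continuous density. Unless stated otherwise, measures are non-negative. The $s$-Riesz transform of $\mu$ is the continuous vector field
$$
R^s\mu(x)=\int\frac{y-x}{|y-x|^{s+1}}\,d\mu(y).
$$
For $s>1$ it is the gradient of the potential
$$
U^s_\mu(x)=\frac1{s-1}\int\frac{d\mu(y)}{|y-x|^{s-1}}.
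$$
The letters $C,c$ stand for positive constants whose values may change from line to line.

Our subject is the following problem, see \cite[Conjecture 1.1]{EN}.

\begin{conjecture}\label{conj}
There is $C=C(d,s)$ such that every measure $\mu$ as above satisfies
\begin{equation}\label{mp}
\sup_{\R^d}|R^s\mu|\le C\sup_{\supp\mu}|R^s\mu|.
\end{equation}
\end{conjecture}

When $s=d-1$, this is the maximum principle for harmonic functions. For $d-1<s<d$ and smooth densities it is due to Eiderman, Nazarov and Volberg \cite{ENV}. Eiderman and Nazarov \cite{EN} proved it for $0<s<1$. They showed that its failure would produce a reflectionless measure in the sense of Jaye and Nazarov \cite{JN1}, and such measures had been excluded by Prat and Tolsa \cite{PT}. The last result depends on the positivity of a curvature kernel, which is lost for $s>1$. For $1<s<d-1$, the only published case we know of is that of radial measures \cite{EN}.

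The interest in \eqref{mp} comes from the study of the geometry of measures with bounded Riesz transform. A maximum principle is used in \cite{ENV}, \cite{NToV} and \cite{JNRT}, and it confines those papers to $s\ge d-1$. A solution of the David--Semmes problem in higher codimension was recently announced in \cite{O}, but it concerns Ahlfors regular measures of integer dimension and does not give \eqref{mp}. The related problem of describing all reflectionless measures is posed in \cite[Question 1.2]{JN2} and \cite[Question 4.10]{T}. For integer $s$, partial answers under assumptions at infinity are given in \cite{CLL}.

We prove a maximum principle for all non-integer $s\in(1,d-1)$ such that
\begin{equation}\label{range}
d\le10,\quad\text{or}\quad s\le3,\quad\text{or}\quad s\ge d-3.
\end{equation}
It states that the Lipschitz constant of the potential in the whole space is controlled by its Lipschitz constant on the support:
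\begin{equation}\label{lip}
\sup_{\R^d}|R^s\mu|\le C(d,s)\sup_{\substack{x,y\in\supp\mu\\ x\ne y}}\frac{|U^s_\mu(x)-U^s_\mu(y)|}{|x-y|}.
\end{equation}
Nothing is assumed about the support. Recall that a set is $A$-quasiconvex if any two of its points $x,y$ can be joined within it by a curve of length at most $A|x-y|$. A slightly stronger form of \eqref{lip} gives \eqref{mp} whenever $\supp\mu$ is a union of $N$ sets that are $A$-quasiconvex, with $C=C(d,s,N,A)$. The constant does not depend on the thickness of these sets, which is where the difficulty lies. For supports that contain a ball of comparable size at every location and scale, \eqref{mp} follows from the flux estimate of \cite[Lemma 2.2]{EN}.

We do not prove Conjecture \ref{conj} for arbitrary supports. By \eqref{lip}, what remains in our range is to bound the differences of the potential across the gaps in the support.

In Section \ref{s2} we construct a positive definite kernel that takes the place of curvature. In Section \ref{s3} we use it to show that a reflectionless measure is flat as soon as its potential has a maximum on the support (Theorem \ref{rigid}). Section \ref{s4} contains the proof of \eqref{lip} (Theorem \ref{main}) and its application to \eqref{mp}. In Section \ref{s5} we treat convex supports, for which neither \eqref{range} nor the condition $s\notin\mathbb Z$ is needed. Section \ref{s6} shows that all these maximum principles fail for signed measures whenever $s<d-1$. An example with $d=5$, $s=2$ was given in \cite{EN}.

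The reduction to reflectionless measures is taken from \cite{EN}. Proving weighted positivity by logarithmic coordinates and spherical harmonics is a standard method for higher order equations, see Eilertsen \cite{Ei} and Mayboroda and Maz'ya \cite{MM}. The identity in Section \ref{s3} is a non-local relative of the monotonicity formula of Weiss \cite{W}.

\section{A positive definite kernel}\label{s2}

In this section and the next one, $1<s<d$. Put
$$
k(x)=\frac{|x|^{1-s}}{s-1},\qquad K(x)=-\nabla k(x)=\frac{x}{|x|^{s+1}}.
$$
We work on the cylinder $Z=\R\times S^{d-1}$, with coordinates $(\tau,\w)$ corresponding to the point $e^\tau\w\in\R^d$. For a kernel $a(\tau,t)$, $\tau\in\R$, $|t|\le1$, and a measure $\nu$ on $Z$, let
$$
(a*\nu)(\tau,\w)=\int a(\tau-\tau',\w\cdot\w')\,d\nu(\tau',\w').
$$
Set $D=2\cosh\tau-2t$. If $t=\w\cdot\w'$ and $|\tau|\le1$, then $D$ is comparable to $\tau^2+|\w-\w'|^2$.

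We call $\nu$ \emph{regular} if the $\nu$-measure of every ball of radius $r\le1$ in $Z$ is at most $Cr^s$. We call $a$ \emph{tame} if it is continuous where $D>0$ and
$$
|a|\le CD^{(1-s)/2}\ \text{ for }|\tau|\le1,\qquad |a|\le Ce^{-|\tau|/2}\ \text{ for }|\tau|>1.
$$
For such $a$ and $\nu$ the function $|a|*\nu$ is bounded. Moreover, the points at distance less than $\e$ or more than $1/\e$ contribute $O(\e)$ to it. Hence, if $\nu_j\to\nu$ weakly and the $\nu_j$ are regular with a common constant, then
\begin{equation}\label{conv}
\int\zeta\,(a*\nu_j)\,d\nu_j\to\int\zeta\,(a*\nu)\,d\nu,\qquad \zeta\in C_c(Z).
\end{equation}

All our kernels come from
$$
g_0(\tau,\w\cdot\w')=e^{-\tau}\big[k(e^\tau\w-\w')-k(\w')\big]
=\frac{e^{-(s+1)\tau/2}D^{(1-s)/2}-e^{-\tau}}{s-1}.
$$
Fix a smooth function $\chi$ with $\chi=1$ on $(-\infty,-1]$, $\chi=0$ on $[1,\infty)$, and $\chi'$ even. Define
\begin{gather*}
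h=-\partial_\tau g_0,\qquad h_e(\tau,t)=\tfrac12\big[h(\tau,t)+h(-\tau,t)\big],\\
g=g_0-t\chi(\tau),\qquad g_1=g-\tau h.
\end{gather*}
We have $g_0=t+O(e^\tau)$ as $\tau\to-\infty$, and both $g$ and $h$ are $O(e^{-|\tau|})$ for $|\tau|>1$. For $|\tau|\le1$,
$$
h=D^{-(s+1)/2}\sinh\tau+O(D^{(1-s)/2}),
$$
where the first term is odd in $\tau$. Thus $h_e$, $\tau h$, $\tau^2h$, $g$ and $g_1$ are tame. The kernel $h$ is integrable over $Z$ because $s<d$. Finally, $g_1=\partial_\tau(\tau g)+t\tau\chi'$, so that
\begin{equation}\label{mean}
\int_\R g_1(\tau,t)\,d\tau=0,\qquad t<1.
\end{equation}

Let $Y$ be a spherical harmonic of degree $\ell$. By the Funk--Hecke formula,
$$
\int_\R\int_{S^{d-1}}h_e(\tau,\w\cdot\w')e^{-i\xi\tau}Y(\w')\,d\w'\,d\tau=m_\ell(\xi)Y(\w),
$$
where $m_\ell$ is real, even and continuous.

\begin{lemma}\label{symbol}
If \eqref{range} holds, then $m_\ell(\xi)>0$ for all $\ell\ge0$ and $\xi\ne0$. Also, $m_1(0)>0$.
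\end{lemma}

\begin{proof}
We start from the classical formula
$$
\int k(y-z)|z|^{\sigma-d}\,Y\Big(\frac z{|z|}\Big)\,dz=c\,\lambda_\ell(\sigma)|y|^{\sigma-s+1}\,Y\Big(\frac y{|y|}\Big),\qquad0<\operatorname{Re}\sigma<s-1,
$$
where $c=c(d,s)>0$ and
$$
\lambda_\ell(\sigma)=\frac{\Gamma\big(\frac{\ell+\sigma}2\big)\,\Gamma\big(\frac{\ell+s-1-\sigma}2\big)}
{\Gamma\big(\frac{\ell+d-\sigma}2\big)\,\Gamma\big(\frac{\ell+d+1-s+\sigma}2\big)}.
$$
It results from two applications of the formula for the Fourier transform of a homogeneous function \cite[Chapter IV, Theorem 4.1]{SW}. Define $G$ by
$$
\int_{S^{d-1}}k(e^\tau\w-\w')Y(\w')\,d\w'=G(\tau)Y(\w).
$$
Then the formula says that $\int G(\tau)e^{-\gamma\tau}d\tau=c\lambda_\ell(\gamma+s-1)$ for $1-s<\operatorname{Re}\gamma<0$. As $\tau\to-\infty$, we have $G(\tau)=G_0+O(e^\tau)$ with a constant $G_0$. Splitting the integral at $\tau=0$ and continuing analytically, we get
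$$
\int_\R(G(\tau)-G_0)e^{-\gamma\tau}\,d\tau=c\lambda_\ell(\gamma+s-1),\qquad0<\operatorname{Re}\gamma<1.
$$
The kernel $h$ acts on $Y$ as multiplication by $h_\ell(\tau)=-\partial_\tau[e^{-\tau}(G-G_0)]$. Integration by parts gives
$$
\int_\R h_\ell(\tau)e^{-(\gamma-1)\tau}\,d\tau=c(1-\gamma)\lambda_\ell(\gamma+s-1).
$$
Both sides are analytic for $0<\operatorname{Re}\gamma<2$. Put $\gamma=1+i\xi$ and take real parts:
$$
m_\ell(\xi)=c\operatorname{Re}\big[-i\xi\lambda_\ell(s+i\xi)\big]=c\,\xi\operatorname{Im}\lambda_\ell(s+i\xi).
$$
Since $-i\xi\,\Gamma(-i\xi/2)\to2$ as $\xi\to0$, we obtain $m_1(0)>0$.

Now let $\xi>0$. The number $\lambda_\ell(s+i\xi)$ is a positive multiple of
$$
\frac{\Gamma\big(\frac{\ell+s+i\xi}2\big)\Gamma\big(\frac{\ell+d-s+i\xi}2\big)}
{\Gamma\big(\frac{\ell-1+i\xi}2\big)\Gamma\big(\frac{\ell+d+1+i\xi}2\big)}
=\prod_{j\ge0}\frac{(a_j+i\xi)(a_j+p+q+i\xi)}{(a_j+p+i\xi)(a_j+q+i\xi)}.
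$$
Here $a_j=\ell-1+2j$, and $p\le q$ are the numbers $s+1$ and $d-s+1$. Let
$$
\alpha(a)=\arg(a+i\xi)\in(0,\pi),\qquad \beta(a)=\alpha(a)-\alpha(a+q).
$$
The function $\beta$ is positive and tends to $0$ at infinity. It is strictly decreasing for $a\ge-q/2$, and in particular for $a\ge-1$. So the product has the argument
$$
\vartheta_\ell=\sum_{j\ge0}\big[\beta(a_j)-\beta(a_j+p)\big]>0,
$$
and we have to check that $\vartheta_\ell<\pi$.

If $p\le4$, replace $p$ by $4$. The sum does not decrease, and it telescopes:
$$
\vartheta_\ell\le\beta(-1)+\beta(1)<\alpha(-1)+\alpha(1)=\pi.
$$
If $p>4$, then \eqref{range} gives $p+q=d+2\le12$, so $p\le6$ and $q<8$. Replacing $p$ by $6$, we find
$$
\vartheta_\ell\le\beta(-1)+\beta(1)+\beta(3)\le\pi+\alpha(3)-\alpha(7)-\alpha(9)-\alpha(11).
$$
The arctangent is concave on $[0,\infty)$, so $\alpha(a)\ge\frac3a\alpha(3)$ for $a\ge3$. As $\frac37+\frac39+\frac3{11}>1$, we again have $\vartheta_\ell<\pi$.
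\end{proof}

For a measure $\nu$ on $Z$, let $\nu_Y$ be the projection of $Y\nu$ to $\R$. If $\nu$ is regular and compactly supported, put
$$
Q(\nu)=\int(h_e*\nu)\,d\nu.
$$

\begin{lemma}\label{psd}
Assume \eqref{range}. Let $\nu$ be regular and compactly supported, and let $Y$ be a real spherical harmonic of degree $\ell$ with $\|Y\|_{L^2}=1$. Then
$$
Q(\nu)\ge\frac1{2\pi}\int_\R m_\ell(\xi)\,|\widehat{\nu_Y}(\xi)|^2\,d\xi\ge0.
$$
\end{lemma}

\begin{proof}
Suppose first that $\nu$ has a smooth density. By Plancherel's theorem, $Q(\nu)$ is the sum of the middle expression over an orthonormal basis of spherical harmonics. All terms are non-negative by Lemma \ref{symbol}.

In general, average $\nu$ over the group $\R\times SO(d)$ against a smooth approximate identity with shrinking supports. The resulting measures have smooth densities, are regular with the same constant, and converge weakly to $\nu$. Apply \eqref{conv} on the left and Fatou's lemma on the right.
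\end{proof}

\section{Reflectionless measures}\label{s3}

Here we consider measures in $\R^d$, possibly singular and infinite, that satisfy
\begin{equation}\label{growth}
\mu(B(x,r))\le r^s,\qquad x\in\R^d,\ r>0.
\end{equation}
Fix a continuous function $\kappa$ which vanishes near $0$ and equals $1$ outside the unit ball. By a \emph{potential} of $\mu$ we mean any function
\begin{equation}\label{pot}
U(y)=\int\big[k(y-z)-\kappa(z)\big(k(z)+y\cdot K(z)\big)\big]\,d\mu(z)+b_0\cdot y+c_0,
\end{equation}
where $b_0\in\R^d$ and $c_0\in\R$. The integrand is $O(|z|^{-s-1})$ at infinity, so the integral converges absolutely. Changing $\kappa$ or moving the origin changes it by an affine function. Thus the class of potentials does not depend on these choices.

Let $k_1$ be a smooth radial function equal to $k$ outside the unit ball. Set
$$
k_\e(x)=\e^{1-s}k_1(x/\e),\qquad U_\e=U+(k_\e-k)*\mu.
$$
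Then $|\nabla^jk_\e(x)|\le C_j(\e+|x|)^{1-s-j}$, and \eqref{growth} gives
\begin{equation}\label{reg}
|U_\e-U|\le C\e,\qquad|\nabla^2U_\e|\le C/\e.
\end{equation}
We say that $(\mu,U)$ is a \emph{reflectionless pair} if $\mu\ne0$ satisfies \eqref{growth}, $U$ is a potential of $\mu$ that is Lipschitz in $\R^d$, and
\begin{equation}\label{refl}
\lim_{\e\to0}\int X\cdot\nabla U_\e\,d\mu=0\qquad\text{for all }X\in C_c^\infty(\R^d;\R^d).
\end{equation}
This is the weak form of the equation $R^s\mu=0$ on $\supp\mu$. In \cite{JN1} the additive constant in $R^s\mu$ is removed by using test functions of mean zero. Here it is fixed by the choice of $U$.

\begin{theorem}\label{rigid}
Let $1<s<d$ satisfy \eqref{range}, and let $(\mu,U)$ be a reflectionless pair. Suppose that the restriction of $U$ to $\supp\mu$ attains its maximum. Then $s$ is an integer, and $\mu$ is a constant multiple of $\H^s$ on an affine $s$-plane.
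\end{theorem}

\begin{proof}
Place the origin at a point of maximum. Formally, the integral
$$
\int\frac{U(y)-U(0)-y\cdot\nabla U(y)}{|y|^{s+1}}\,d\mu(y)
$$
is non-positive, because $\nabla U$ vanishes on the support. On the other hand, it is the value of $Q$ at the measure $|y|^{-s}\mu$, and so it can be non-positive only if $\mu$ is homogeneous. The integral need not converge at $0$ or at $\infty$. We therefore cut it off slowly and show that the resulting errors tend to zero. The constants below may depend on the Lipschitz constant of $U$.

\smallskip
\emph{Step 1. Passing to the cylinder.} Let $f$ be the measure $|y|^{-s}d\mu(y)$ written in the coordinates $y=e^\tau\w$. It is regular by \eqref{growth}. The function
$$
u(\tau,\w)=e^{-\tau}\big[U(e^\tau\w)-U(0)\big]
$$
is bounded on $Z$, and $u\le0$ on $\supp f$. If $z=e^{\tau'}\w'$, then
\begin{equation}\label{scal}
k(y-z)-k(z)=|y|\,|z|^{-s}g_0(\tau-\tau',\w\cdot\w').
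\end{equation}
Hence \eqref{pot} gives
\begin{equation}\label{u}
u=g*f+\w\cdot b(\tau),\qquad b(\tau)=b_0+\int\big[\chi(\tau-\tau')-\kappa(e^{\tau'}\w')\big]\w'\,df(\tau',\w').
\end{equation}
The function $b$ is Lipschitz, since $\chi'$ has compact support. It is bounded, since $u$ and $g*f$ are bounded.

\smallskip
\emph{Step 2. The localized identity.} Take $\psi\in C_c^\infty(-2,2)$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. For $T\ge1$ let
$$
\eta(\tau)=\psi(\tau/T),\qquad w(y)=\eta(\log|y|)^2|y|^{-s-1},\qquad X(y)=w(y)y.
$$
The affine terms in \eqref{pot} cancel in the expression
$$
U_\e(y)-U(0)-y\cdot\nabla U_\e(y)=\int H_\e(y,z)\,d\mu(z),
$$
where $H_\e(y,z)=k_\e(y-z)-k(z)-y\cdot\nabla k_\e(y-z)$. Integrate this against $w\,d\mu$ and let $\e\to0$. By \eqref{reg} and \eqref{refl}, the left side tends to $\int\eta^2u\,df$. The right side equals
$$
\frac12\iint\big[w(y)H_\e(y,z)+w(z)H_\e(z,y)\big]\,d\mu(y)\,d\mu(z).
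$$
The gradient terms in the bracket add up to $-(X(y)-X(z))\cdot\nabla k_\e(y-z)$. So near the diagonal the bracket is $O(|y-z|^{1-s})$, uniformly in $\e$. For $|y-z|>\e$ it does not depend on $\e$, and by \eqref{scal} we have there $H_\e(y,z)=|y||z|^{-s}h(\tau-\tau',\w\cdot\w')$. Omitting the argument $\w\cdot\w'$, we obtain by dominated convergence
$$
\int\eta^2u\,df=\frac12\iint\big[\eta(\tau)^2h(\tau-\tau')+\eta(\tau')^2h(\tau'-\tau)\big]\,df\,df.
$$

Subtract this from $Q(\eta f)$:
$$
Q(\eta f)-\int\eta^2u\,df=\iint\eta(\tau)\big[\eta(\tau')-\eta(\tau)\big]h(\tau-\tau')\,df\,df.
$$
The last integral converges absolutely, as $\tau h$ is tame. We have
$$
\eta(\tau')-\eta(\tau)=-\eta'(\tau)(\tau-\tau')+O\big(T^{-2}(\tau-\tau')^2\big).
$$
Since $\tau^2h$ is tame and $\int\eta\,df\le CT$, the remainder contributes $O(1/T)$. In the main term we use $-\tau h=g_1-g$ and \eqref{u}. Finally, $\eta^2-\eta\eta'=(\eta-\frac12\eta')^2-\frac14(\eta')^2$, and $\int(\eta')^2|u|\,df=O(1/T)$. Altogether,
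\begin{equation}\label{key}
Q(\eta f)+\int\big(\eta-\tfrac12\eta'\big)^2|u|\,df=\int\eta\eta'\,\big(g_1*f+\w\cdot b\big)\,df+O(1/T).
\end{equation}
Both terms on the left are non-negative. The right side is bounded, because $\int|\eta\eta'|\,df\le C$.

\smallskip
\emph{Step 3. The behavior of $f$ at the ends of the cylinder.} Let $Y$ be as in Lemma \ref{psd}. Let $\f$ be a Schwartz function on $\R$ whose Fourier transform has compact support in $\{m_\ell>0\}$. That lemma gives $\|\f*(\eta f_Y)\|_2^2\le C_{\f,\ell}\,Q(\eta f)$. By Fatou's lemma,
\begin{equation}\label{L2}
\|\f*f_Y\|_2^2\le C_{\f,\ell}\liminf_{T\to\infty}Q(\eta f)<\infty.
\end{equation}
The function $\f*f_Y$ is also Lipschitz, so it tends to $0$ at $\pm\infty$.

Let $f_\infty$ be a weak limit of translates of $f$ by a sequence $v_j$ with $|v_j|\to\infty$. Then $\f*(f_\infty)_Y=0$ for all $Y$ and $\f$ as above. By Lemma \ref{symbol}, the Fourier transform of $(f_\infty)_Y$ is supported at the origin, and it vanishes if $\ell=1$. Thus $(f_\infty)_Y$ is a polynomial. Its integrals over unit intervals are bounded, so it is constant. Since this holds for all $Y$,
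\begin{equation}\label{cone}
df_\infty=d\tau\,d\varsigma(\w),\qquad\int\w\,d\varsigma(\w)=0,
\end{equation}
for some measure $\varsigma$ on the sphere. It has no atoms, as $f_\infty$ is regular and $s>1$. Now \eqref{mean} and Fubini's theorem give $g_1*f_\infty=0$.

\smallskip
\emph{Step 4. The right side of \eqref{key} tends to zero.} Fix $\zeta\in C_c(\R)$ with $\int\zeta=1$, and put
$$
e(v)=\int\zeta(\tau-v)\,\big(g_1*f+\w\cdot b\big)\,df.
$$
Every sequence with $|v_j|\to\infty$ has a subsequence along which the translates of $f$ converge weakly and the translates of $b$ converge locally uniformly. Along this subsequence $e(v_j)\to0$, by \eqref{conv}, \eqref{cone} and the equality $g_1*f_\infty=0$. Hence $e(v)\to0$ as $|v|\to\infty$.

The function $\eta\eta'-\zeta*(\eta\eta')$ is $O(T^{-2})$, and its support has length $O(T)$. Therefore the right side of \eqref{key} equals
$$
\int_\R\eta(v)\eta'(v)e(v)\,dv+O(1/T).
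$$
This tends to $0$ as $T\to\infty$, because $\eta\eta'$ is bounded in $L^1(\R)$ and vanishes on $[-T,T]$.

\smallskip
\emph{Step 5. Conclusion.} Both terms on the left of \eqref{key} now tend to $0$. From the first one and \eqref{L2} we get $\f*f_Y=0$. As in Step 3, this means that $f$ is invariant under translations in $\tau$. In other words, $\mu(\lambda E)=\lambda^s\mu(E)$ for all $\lambda>0$ and all Borel sets $E$. From the second term we get $u=0$ on $\supp f$, so $U$ is constant on $\supp\mu$.

Consequently, every point of $\supp\mu$ is a point of maximum, and $\mu$ is homogeneous of degree $s$ about each of them. The support then contains the line through any two of its points, so it is an affine plane $P$. For $x,y\in P$, the dilation by $2$ about $x$ followed by the dilation by $1/2$ about $y$ preserves $\mu$. This map is the translation by $(y-x)/2$. Hence $\mu$ is a multiple of Lebesgue measure on $P$, and homogeneity forces $\dim P=s$.
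\end{proof}

\section{The case of non-integer $s$}\label{s4}

We return to compactly supported measures with continuous density, and assume that $1<s<d-1$. Let $\theta_\mu=\sup_{x,r}r^{-s}\mu(B(x,r))$. We need the two estimates
\begin{equation}\label{cotlar}
c\,\theta_\mu\le\sup_{\R^d}|R^s\mu|\le\sup_{\supp\mu}|R^s\mu|+C\theta_\mu,
\end{equation}
with constants depending only on $d$ and $s$. The first follows from \cite[Lemma 2.2]{EN}, according to which the flux of $R^s\mu$ through the boundary of a ball $B$ of radius $r$ is at least $cr^{d-s-1}\mu(B)$ in absolute value.

The second is a standard inequality of Cotlar type, and we recall its proof. Let $x\notin\supp\mu$, and write $B_r=B(x,r)$. Among the radii $2^j\dist(x,\supp\mu)$, $j\ge1$, let $r$ be the first with $\mu(B_{2r})\le2^{s+1}\mu(B_r)$. The density ratios at the earlier radii decay geometrically, so $\int_{B_{4r}}|y-x|^{-s}d\mu(y)\le C\theta_\mu$. Hence on $B_{2r}$ the Riesz transform of the part of $\mu$ outside $B_{4r}$ equals $R^s\mu(x)+O(\theta_\mu)$. Take a $(1/r)$-Lipschitz function $\f$ with $1_{B_r}\le\f\le1_{B_{2r}}$. By antisymmetry,
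$$
\Big|\int\f\,R^s(\mu|_{B_{4r}})\,d\mu\Big|\le C\theta_\mu\,\mu(B_{2r})\le C\theta_\mu\int\f\,d\mu.
$$
So the mean of $R^s\mu$ with respect to $\f\,d\mu$ is $R^s\mu(x)+O(\theta_\mu)$, as required.

\begin{lemma}\label{limit}
Let $\mu_n$ be compactly supported measures with continuous densities such that
\begin{equation}\label{seq}
\theta_{\mu_n}\le1,\quad\inf_n\mu_n(B(0,1))>0,\quad\sup_n\sup_{\R^d}|R^s\mu_n|<\infty,\quad\sup_{\supp\mu_n}|R^s\mu_n|\to0.
\end{equation}
Put $U_n=U^s_{\mu_n}-U^s_{\mu_n}(0)$. Then, along a subsequence, $\mu_n\to\mu$ weakly and $U_n\to U$ locally uniformly, where $(\mu,U)$ is a reflectionless pair.
\end{lemma}

\begin{proof}
The limits exist by compactness. Clearly, $\mu\ne0$ satisfies \eqref{growth} and $U$ is Lipschitz. By the uniform growth bound, the integrals in \eqref{pot} for $\mu_n$ converge pointwise to the integral for $\mu$. They differ from $U_n$ by affine functions, so $U$ is a potential of $\mu$.

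For fixed $\e$ we have $(U_n)_\e\to U_\e$ pointwise. By \eqref{reg}, the gradients converge locally uniformly. For $X\in C_c^\infty(\R^d;\R^d)$,
\begin{multline*}
\int X\cdot\nabla(U_n)_\e\,d\mu_n=\int X\cdot R^s\mu_n\,d\mu_n\\
+\frac12\iint\big(X(y)-X(z)\big)\cdot\nabla(k_\e-k)(y-z)\,d\mu_n(y)\,d\mu_n(z).
\end{multline*}
The first term on the right tends to $0$, and the second is at most $C_X\e$ in absolute value. Letting $n\to\infty$ and then $\e\to0$, we get \eqref{refl}.
\end{proof}

We can now prove the main theorem. Inequality \eqref{lip} is its case $N=1$.

\begin{theorem}\label{main}
Let $s\in(1,d-1)$ be a non-integer satisfying \eqref{range}, and let $\mu$ be a non-negative measure with compact support and continuous density. Suppose that $\supp\mu=E_1\cup\dots\cup E_N$ and
$$
|U^s_\mu(x)-U^s_\mu(y)|\le\Lambda|x-y|,\qquad x,y\in E_i,\quad i=1,\dots,N.
$$
Then $\sup_{\R^d}|R^s\mu|\le C_N\Lambda$, where $C_N$ depends only on $d$, $s$ and $N$.
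\end{theorem}

\begin{proof}
We may assume that the sets $E_i$ are closed. Since $\supp\mu$ is the closure of an open set, the union of their interiors is dense in it. Hence $|R^s\mu|\le\Lambda$ on $\supp\mu$. By \eqref{cotlar}, it suffices to show that $\theta_\mu\le C\Lambda$.

If this fails, there are measures $\mu_n$ with $\theta_{\mu_n}=1$ that satisfy the hypothesis with $\Lambda_n\to0$. Neither quantity changes when $\mu_n$ is replaced by $r^{-s}\mu_n(x+r\,\cdot\,)$, so we may assume that $\mu_n(B(0,1))\ge1/2$. Then \eqref{seq} holds by \eqref{cotlar}. Let $(\mu,U)$ be the pair given by Lemma \ref{limit}.

Take any $N+1$ points of $\supp\mu$ and approximate them by points of $\supp\mu_n$. For two of these points, the approximations lie in a common piece of $\supp\mu_n$ for infinitely many $n$. Since $\Lambda_n\to0$, the values of $U$ at these two points coincide. So $U$ takes at most $N$ values on $\supp\mu$, and it attains its maximum there. By Theorem \ref{rigid}, $s$ is an integer, which is a contradiction.
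\end{proof}

In the application to Conjecture \ref{conj} the connecting curves may even cross short gaps.

\begin{corollary}\label{quasi}
Let $s$, $\mu$ and $C_N$ be as in Theorem \ref{main}, and let $\supp\mu=E_1\cup\dots\cup E_N$. Suppose that any two points $x,y$ of the same $E_i$ can be joined by a curve of length at most $A|x-y|$, whose part outside $\supp\mu$ has length at most $|x-y|/(2C_N)$. Then \eqref{mp} holds with $C=2AC_N$. In particular, it holds if all the $E_i$ are $A$-quasiconvex.
\end{corollary}

\begin{proof}
Let $M=\sup_{\R^d}|R^s\mu|$ and $M_0=\sup_{\supp\mu}|R^s\mu|$. Integrating $R^s\mu$ along the curves, we see that Theorem \ref{main} applies with $\Lambda=AM_0+M/(2C_N)$. Thus $M\le AC_NM_0+M/2$, and $M$ is finite.
\end{proof}

\section{The case of convex support}\label{s5}

For convex sets, Theorem \ref{rigid} is needed only in a subspace of dimension at most $s+1$. There \eqref{range} holds automatically.

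\begin{theorem}\label{convex}
Let $1<s<d-1$. There is $C=C(d,s)$ such that
$$
\sup_{\R^d}|R^s\mu|\le C\sup_{\conv(\supp\mu)}|R^s\mu|
$$
for every non-negative measure $\mu$ with compact support and continuous density.
\end{theorem}

\begin{proof}
Suppose not. As before, we find measures $\mu_n$ satisfying \eqref{seq} such that $\sup_{F_n}|R^s\mu_n|\to0$, where $F_n=\conv(\supp\mu_n)$. Pass to a subsequence as in Lemma \ref{limit}. We may also assume that $F_n$ converges locally in the Hausdorff metric to a closed convex set $F$. Then $\supp\mu\subset F$, and $U$ is constant on $F$. Let $L$ be the affine hull of $F$ and $m=\dim L$. By \eqref{growth}, $m\ge s$.

Suppose that $m>s+1$. In the sense of distributions on $L$,
$$
\Delta_LU(y)=-(m-s-1)\int\frac{d\mu(z)}{|y-z|^{s+1}}<0.
$$
This is impossible, since $F$ has interior points in $L$.

Suppose that $s<m\le s+1$. Then $(\mu,U|_L)$ is a reflectionless pair in $L\cong\R^m$, and Theorem \ref{rigid} applies. So $s=m-1$, and in suitable coordinates $\mu$ is a multiple of $\H^s$ on $P=\{y_m=0\}$. The function $U|_L$ is Lipschitz and $\Delta_LU=-c\mu$. By Liouville's theorem, $U(y)=-c|y_m|+b_0\cdot y+c_0$ on $L$. The function $(k_\e-k)*\mu$ depends only on $|y_m|$, so the gradient of $U_\e|_L$ equals $b_0$ on $P$. By \eqref{refl}, $b_0=0$. But then $U$ is not constant on $F$.

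It remains to consider $m=s$. We reduce this case to the previous ones by passing to a smaller scale. Now $\mu\le C\H^s|_L$, so the relative boundary of $F$ has $\mu$-measure zero. After a fixed translation and dilation we may assume that
$$
0\in L,\qquad L\cap B(0,4)\subset F,\qquad\mu(B(0,1))>0.
$$
The convex bodies $F_n'=F_n\cap\overline{B(0,3)}$ converge to $L\cap\overline{B(0,3)}$. By John's theorem, $F_n'$ contains an ellipsoid whose concentric dilate by the factor $d$ contains $F_n'$. Let $z_n$ be its center and $r_n>0$ its $(s+1)$-th largest semi-axis. Then $r_n\to0$. The set $F_n'$ contains an $(s+1)$-dimensional disc $D_n$ with center $z_n$ and radius $r_n$, and it lies within distance $Cr_n$ of an $s$-plane $L_n$. Necessarily $L_n\to L$. By convexity, for large $n$ the orthogonal projection of $F_n'$ to $L_n$ contains $L_n\cap B(0,5/2)$.

The set $F_n\cap B(0,1)$ is covered by $Cr_n^{-s}$ balls of radius $r_n$ centered on it. So there are points $y_n\in F_n\cap B(0,1)$ with $\mu_n(B(y_n,r_n))\ge cr_n^s$, where $c$ does not depend on $n$. The point $y_n+(y_n-z_n)/4$ lies in $\overline{B(0,2)}$ and within $Cr_n$ of $L_n$. Hence it lies within $Cr_n$ of a point $x_n\in F_n'$ with the same projection. The disc $\frac45x_n+\frac15D_n$ is contained in $F_n$, has radius $r_n/5$, and has its center within $Cr_n$ of $y_n$.

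The measures $r_n^{-s}\mu_n(y_n+r_n\,\cdot\,)$ therefore satisfy the same assumptions as $\mu_n$, and for them $m\ge s+1$. This has already been excluded.
\end{proof}

\section{Counterexample}\label{s6}

In \cite[Conjecture 7.3]{VE} the inequality \eqref{mp} was proposed for signed measures with smooth density. We show that it fails for every $s<d-1$. The same example shows that positivity cannot be dropped in Theorems \ref{main} and \ref{convex}.

\begin{proposition}
Let $0<s<d-1$. For all small $\delta>0$ there is a radial signed measure $\nu$ with $C^\infty$ density, supported in $B=\overline{B(0,1+\delta)}$, such that
$$
\sup_B|R^s\nu|\le C\delta^{(d-s-1)/2},\qquad|R^s\nu(x)|\ge c\quad\text{for }|x|=2.
$$
The constants depend only on $d$ and $s$.
\end{proposition}

\begin{proof}
The functions
$$
\nu_s(x)=\frac{(1-|x|^2)_+^{(s-d-1)/2}}{\Gamma\big(\frac{s-d+1}2\big)},\qquad\operatorname{Re}s>d-1,
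$$
extend to an entire family of radial distributions supported in the closed unit ball. We claim that for $d-1<s<d$ and $|x|\ne1$,
\begin{equation}\label{ball}
R^s\nu_s(x)=-M_s\,(|x|^2-1)_+^{(d-s-1)/2}\frac x{|x|^d},\qquad M_s=\frac{\pi^{d/2}}{\Gamma\big(\frac{s+1}2\big)}.
\end{equation}
For these $s$, the measure $\nu_s$ is a multiple of the equilibrium measure of the unit ball for the kernel $|x|^{1-s}$, see \cite[Chapter II]{L}. Its potential is constant in the ball, which proves \eqref{ball} for $|x|<1$. Next, with the notation $(a)_j=a(a+1)\cdots(a+j-1)$,
$$
\int|y|^{2j}\,d\nu_s=M_s\frac{(\frac d2)_j}{(\frac{s+1}2)_j},\qquad
\Delta^jK(x)=4^j\Big(\frac{s+1}2\Big)_j\Big(\frac{s+1-d}2\Big)_j\frac{K(x)}{|x|^{2j}}.
$$
For large $|x|$, Pizzetti's expansion of spherical means gives
$$
R^s\nu_s(x)=-\sum_{j\ge0}\frac{\Delta^jK(x)}{4^jj!\,(\frac d2)_j}\int|y|^{2j}\,d\nu_s=-M_sK(x)\big(1-|x|^{-2}\big)^{(d-s-1)/2}.
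$$
Both sides are real analytic for $|x|>1$, so \eqref{ball} follows.

Let $\f_\delta$ be a smooth radial probability density supported in $B(0,\delta)$, and convolve \eqref{ball} with it. For fixed $x$, both sides of the resulting identity are analytic in the strip $0<\operatorname{Re}s<d$, so it holds throughout this strip. Now take $0<s<d-1$ and $\nu=\nu_s*\f_\delta$. The right side of \eqref{ball} is continuous, is $O(\delta^{(d-s-1)/2})$ for $|x|\le1+2\delta$, and does not vanish for $|x|=2$. This gives both estimates.
\end{proof}

\medskip
{\bf Remark.} Condition \eqref{range} enters only through Lemma \ref{symbol}. It is not the best possible condition for that lemma, but some restriction is needed there. Indeed, if we let $d\to\infty$ and then $\xi\to\infty$, the angle $\vartheta_0$ tends to $(s+1)\pi/4$. So for $s>3$ and large $d$ the multiplier $m_0$ changes sign. We do not know whether Theorems \ref{rigid} and \ref{main} remain true for all $s$ and $d$.

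\end{document}
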